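\documentclass[prl,aps,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}

\title{Convexity of the entanglement spectrum of attractive SU($2N$) fermions\\
and the exact range of R\'enyi orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $2N$ species of attractively interacting fermions, Drut and Porter showed that the entanglement energy $\mathcal E_n$ of integer order $n$ is convex in the particle number. We strengthen their inequality and determine the orders at which it holds. For integer $n$ we obtain an optimal strict margin, as well as a version resolved by the particle content of the subsystem. The latter constrains ground-state entanglement, which the original does not: the lowest entanglement level is convex in the particle number of the subsystem, and the bottom of the entanglement spectrum contains an SU($2N$) singlet. For every non-integer $n>0$ and every $N$, we construct a nearest-neighbor attractive Hubbard model on the cubic lattice, in an external potential, that strictly reverses the inequality. We also disprove the expectation that convexity continues analytically to the von Neumann entropy.
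\end{abstract}

\maketitle

\emph{Introduction.--}
Entanglement has become a standard diagnostic of quantum matter~\cite{Amico}. Besides the entropies, one studies the spectrum of the entanglement Hamiltonian $-\ln\rho_A$~\cite{LiHaldane} and its resolution into sectors of a conserved charge~\cite{Resolved}. For interacting fermions these quantities are hard to obtain. Auxiliary-field methods reach the R\'enyi entropies of integer order~\cite{Grover}, and have been applied to the lowest entanglement level~\cite{PorterDrut} and to the resolved entropies of the attractive Hubbard model~\cite{Shen}.

The positivity that makes such calculations possible also yields exact statements. Examples are the mass inequalities of QCD~\cite{QCD} and the ground-state theorems for attractive Hubbard models~\cite{Lieb}. Lee~\cite{Lee}, extending Ref.~\cite{Chen}, used it to prove that the ground-state energy of attractive SU($2N$) fermions is convex in the particle number. Drut and Porter~\cite{DP} carried his argument over to the entanglement energy
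\begin{equation}
\mathcal E_n=\frac{n-1}{n}\,TS_n+F ,
\end{equation}
where $S_n$ is the R\'enyi entropy of a subsystem $A$, $T=1/\beta$, and $F=-T\ln\mathcal Z$. Let $j$ species be prepared in a way $\mathcal B$ and the other $2N-j$ in a way $\mathcal C$, for instance with $N_{\mathcal B}=K+1$ and $N_{\mathcal C}=K$ particles each. For $0\le j_1<j<j_2\le 2N$, with $j_1,j_2$ even, define
\begin{equation}
\Delta[f]=f(j)-\frac{j_2-j}{j_2-j_1}f(j_1)-\frac{j-j_1}{j_2-j_1}f(j_2).
\end{equation}
Their result is
\begin{equation}
\Delta[\mathcal E_n]\ge0\qquad\text{for integer } n. \label{DP}
\end{equation}
As in Refs.~\cite{Lee,DP}, we call a function convex when it lies above these chords.

Equation~(\ref{DP}) leaves two questions open. First, $TS_n\to0$ as $T\to0$, so in the ground state it reduces to Lee's theorem and says nothing about entanglement. Second, its proof needs an integer number of replicas. Reference~\cite{DP} anticipated that convexity would carry over to the von Neumann entropy $S_1$ by continuation in $n$. Related replica inequalities, which compare different regions, were found by Casini~\cite{Casini}, with numerical counterexamples at $n\to1$ among random density matrices (see also Ref.~\cite{CasiniHuerta}).

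In this work we answer both questions. For integer $n$ we prove an inequality that contains Eq.~(\ref{DP}), adds an optimal strict margin to it [Eq.~(\ref{strict})], and gives convexity of the ground-state entanglement spectrum [Eq.~(\ref{spectrum})]. We then prove that Eq.~(\ref{DP}) fails at \emph{every} non-integer $n>0$, already for the ordinary Hubbard model in a trapping potential [Eq.~(\ref{reverse})]. The integer case builds on the H\"older argument of Refs.~\cite{Lee,DP}. The non-integer case requires a different method, based on spectator particles that change the entanglement but not the energy.

\emph{Derivation of the inequality.--}
On a finite lattice of $V$ sites, consider
\begin{equation}
H=\sum_{m=1}^{2N}\hat h_m-\frac12\sum_k\Big(\sum_{m=1}^{2N}\hat v_{k,m}\Big)^2 . \label{H}
\end{equation}
Here $\hat h_m$ and $\hat v_{k,m}$ are one-body operators of species $m$, given by real symmetric matrices $h$ and $v_k$ that do not depend on $m$. This covers every density-density interaction with a negative semidefinite kernel. The Hubbard interaction $-U\sum_x\sum_{m<m'}\hat n_{xm}\hat n_{xm'}$ corresponds to $v_x=\sqrt U|x\rangle\langle x|$, up to a shift of $h$. The subsystem $A$ is a set of sites, or of real orthonormal orbitals.

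The state is $\rho=R/\mathcal Z$, where $\mathcal Z=\tr R$ and
\begin{equation}
R=e^{-\beta H/2}\,(P_1\otimes\dots\otimes P_{2N})\,e^{-\beta H/2}. \label{R}
\end{equation}
Each $P_m$ acts on the Fock space of one species. It is a projector on fixed particle number (canonical ensemble), a fugacity factor $z_m^{\hat N_m}$ (grand-canonical ensemble), or a projector on a real Slater determinant (projected ensemble). The last two are the settings of Ref.~\cite{DP}. All these operators conserve the number of each species, so no fermionic signs arise between tensor factors. With $R_A=\tr_{\bar A}R$,
\begin{equation}
\mathcal E_n=-\frac Tn\ln\tr R_A^n \label{En}
\end{equation}
for every real $n>0$.

Let $\Pi_m$ be either the identity or the projector on $q_m$ particles of species $m$ in $A$. We call the pair $\alpha=(P_m,\Pi_m)$ the type of that species. If $j_\alpha$ species have type $\alpha$, we write $\bm j=(j_\alpha)$ and
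\begin{equation}
Z_n(\bm j)=\tr\big[(\Pi_1\otimes\dots\otimes\Pi_{2N})R_A^n\big].
\end{equation}

The Trotter formula and a Hubbard-Stratonovich transformation give $e^{-\beta H/2}=\lim\langle B[\sigma]^{\otimes2N}\rangle$. The brackets denote a Gaussian average, the limit is that of zero time step, and $B[\sigma]$ is a real number-conserving operator on one species. Therefore $R_A=\lim\langle\otimes_m X_m\rangle$, with real $X_m=\tr_{\bar A}(B[\sigma]P_mB[\sigma'])$. For a positive integer $n$, take independent copies $X^{(1)},\dots,X^{(n)}$ and set $y_\alpha=\Pi_\alpha X_\alpha^{(1)}\cdots X_\alpha^{(n)}$. Then
\begin{equation}
Z_n(\bm j)=\lim\Big\langle\prod_\alpha(\tr\,y_\alpha)^{j_\alpha}\Big\rangle ,\qquad \tr\,y_\alpha\in\mathbb R. \label{moment}
\end{equation}
Suppose that $\bm j=\sum_i\theta_i\bm j_i$, where $\theta_i>0$, $\sum_i\theta_i=1$, and each $\bm j_i$ has even entries with sum $2N$. The modulus of the integrand in Eq.~(\ref{moment}) equals $\prod_i I_i^{\theta_i}$, where $I_i\ge0$ is the integrand for $\bm j_i$. H\"older's inequality gives
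\begin{equation}
Z_n(\bm j)\le\prod_i Z_n(\bm j_i)^{\theta_i}. \label{master}
\end{equation}
Equation~(\ref{DP}) is the case of two types with $\Pi_m=1$.

To obtain a margin, choose $g\ge0$ such that $H+g\hat N^2/2$ still has the form~(\ref{H}), where $\hat N$ is the total particle number. For the Hubbard model we may take $g=U/V$, because $\sum_x\hat n_x^2=\sum_x(\hat n_x-\hat N/V)^2+\hat N^2/V$ with $\hat n_x=\sum_m\hat n_{xm}$. In the canonical and projected ensembles the added term shifts $\mathcal E_n$ by $gN_{\rm part}^2/2$, where $N_{\rm part}=jN_{\mathcal B}+(2N-j)N_{\mathcal C}$. Applying Eq.~(\ref{master}) to the shifted Hamiltonian, we find
\begin{equation}
\Delta[\mathcal E_n]\ge\frac g2\,(j-j_1)(j_2-j)(N_{\mathcal B}-N_{\mathcal C})^2 . \label{strict}
\end{equation}
The constant $g=U/V$ is optimal. On a periodic lattice with $N_{\mathcal B}=1$, $N_{\mathcal C}=0$ and hopping tending to infinity, all particles occupy the uniform orbital. Then $S_n$ is linear in $j$, the interaction energy is $-Uj(j-1)/2V$, and equality holds in the limit.

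To reach the ground state, take all $P_m$ equal and vary only $\bm q=(q_1,\dots,q_{2N})$. Both sides of Eq.~(\ref{master}) now refer to the same state, so $\mathcal Z$ cancels and we may let $\beta\to\infty$. Let $p(\bm q)$ be the probability of the sector $\bm q$ and $S_n(\bm q)$ its resolved entropy. Equation~(\ref{master}) says that
\begin{equation}
\xi_n(\bm q)\equiv-\frac1n\ln\tr(\Pi_{\bm q}\rho_A^n)=\frac{n-1}{n}S_n(\bm q)-\ln p(\bm q)
\end{equation}
is convex in the numbers of species with given $q_m$. In particular,
\begin{equation}
\xi_n(\bm q)\ge\frac1{2N}\sum_{m=1}^{2N}\xi_n(q_m,\dots,q_m). \label{balanced}
\end{equation}
Empty sectors have $\xi_n=+\infty$. The entropy is no longer multiplied by $T$. As $n\to\infty$, $\xi_n(\bm q)$ tends to the lowest level of $-\ln\rho_A$ in the sector, which therefore obeys the same inequalities.

Now let $\rho$ also be SU($2N$) invariant. This holds in the grand-canonical and projected ensembles with equal $P_m$, at any $T\ge0$. It also holds for the ground state of $2NK$ particles whenever that state is unique, since it is then a singlet and is the limit of the canonical state. Let $\xi(Q)$ be the lowest entanglement level with $Q$ particles in $A$, and write $Q=2Nq+j$. Every multiplet with $Q$ particles contains a state with $j$ populations equal to $q+1$ and the rest equal to $q$, because every Young diagram with $Q$ boxes and at most $2N$ rows dominates that partition~\cite{Fulton}. Hence, for every $q$,
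\begin{equation}
\xi(2Nq+j)\ge\frac{j_2-j}{j_2-j_1}\xi(2Nq+j_1)+\frac{j-j_1}{j_2-j_1}\xi(2Nq+j_2). \label{spectrum}
\end{equation}

By Eq.~(\ref{balanced}), the bottom of the spectrum is attained in some sector $(q,\dots,q)$. Let $I$ run over the $d=\binom{|A|}{q}$ occupation states of one species in that sector. Inserting $(\sum_I y_{II})^{2N}\le d^{2N-1}\sum_I y_{II}^{2N}$ into Eq.~(\ref{moment}) gives
\begin{equation}
\tr(\Pi_{(q,\dots,q)}\rho_A^n)\le d^{2N-1}\sum_I\langle I^{\otimes2N}|\rho_A^n|I^{\otimes2N}\rangle .
\end{equation}
In $|I^{\otimes2N}\rangle$ every orbital is empty or full, so this state is a singlet. Taking $n$-th roots and letting $n\to\infty$ shows that \emph{the largest eigenvalue of $\rho_A$ has a singlet eigenvector}.

\emph{Derivation of the counterexamples.--}
Fix $N\ge1$ and a real $n>0$ that is either non-integer or equal to $1$. We first work with an auxiliary Hamiltonian of the form~(\ref{H}), and transfer the result to the cubic lattice afterwards.

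Let $\Gamma=\Gamma_+\cup\Gamma_-$ be a disjoint union of finite sets, with $G$ elements in all. The single-particle space consists of three flat bands. There are $G$ orbitals $l_\gamma$ of energy $-1$, $G$ orbitals $u_\gamma$ of energy $+1$, and $L>3G$ spectator orbitals of energy zero, $G$ of which are called $s_\gamma$. The subsystem is spanned by
\begin{equation}
A_\gamma=\sqrt{\lambda^0_\gamma}\,l_\gamma+\sqrt{d_\gamma}\,s_\gamma+\sqrt{1-\lambda^0_\gamma-d_\gamma}\,u_\gamma ,
\end{equation}
with $\lambda^0_\gamma>0$, $d_\gamma\ge0$ and $\lambda^0_\gamma+d_\gamma<1$. Let $a$ be a unit vector in the span of the $u_\gamma$ with $\gamma\in\Gamma_+$, and $b$ a unit vector in the span of the $l_\gamma$ with $\gamma\in\Gamma_-$. Put $f_\gamma=\langle A_\gamma,a\rangle$ on $\Gamma_+$ and $f_\gamma=\langle A_\gamma,b\rangle$ on $\Gamma_-$. The attraction acts only on the orbitals $x_\pm=(a\pm b)/\sqrt2$:
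\begin{equation}
H_{\rm int}=-4\epsilon\sum_\pm\big(\hat n(x_\pm)-N\big)^2 ,\qquad\epsilon>0, \label{Hint}
\end{equation}
where $\hat n(x_\pm)$ counts all species.

For one species, let $|0\rangle$ be the filled lower band and $|1\rangle=c^\dagger(a)c(b)|0\rangle$. On products of these states, $H_{\rm int}=-4\epsilon\sum_{m<m'}\hat t_m\hat t_{m'}$ plus a constant, where $\hat t=|0\rangle\langle1|+|1\rangle\langle0|$. Each flip costs energy $2$. For small $\epsilon$ the two outer bands therefore have the unique ground state
\begin{equation}
|\psi\rangle=|\bm0\rangle+\epsilon\sum_{m<m'}|mm'\rangle+\epsilon^2|\chi\rangle+O(\epsilon^3), \label{psi}
\end{equation}
where $|mm'\rangle$ has species $m$ and $m'$ flipped, and $\langle\bm0|\chi\rangle=0$. The ground states of $H$ are $\psi$ times an arbitrary state of the spectator band. They all have the same energy $E_0$.

Suppose for now that each $s_\gamma$ of a species is occupied independently with probability $\nu$. Adjoining this spectator state and restricting to $A$ defines a linear map $\Lambda_\nu$ on the operators of the two-level system. We need its values
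\[
X=\Lambda_\nu(|0\rangle\langle0|),\quad X'=\Lambda_\nu(|1\rangle\langle1|),\quad Y=\Lambda_\nu(|1\rangle\langle0|).
\]
The first two are Gaussian states~\cite{Peschel}. The state $X$ is a product over the modes $A_\gamma$, with occupations $\lambda_\gamma=\lambda_\gamma^0+\nu d_\gamma$. The correlation matrix of $X'$ is $\mathrm{diag}(\lambda)+f_+f_+^T-f_-f_-^T$, where $f_\pm$ is the restriction of $f$ to $\Gamma_\pm$. The third is
\begin{equation}
Y=\sum_{\gamma\in\Gamma_+}\sum_{\gamma'\in\Gamma_-}\frac{f_\gamma f_{\gamma'}}{(1-\lambda_\gamma)\lambda_{\gamma'}}\,c^\dagger_\gamma c_{\gamma'}X . \label{Y}
\end{equation}
To verify this, note that $\tr(OY)=\langle O\,c^\dagger(a)c(b)\rangle$ for any operator $O$ on $A$, and apply Wick's theorem. The nonzero contractions of the last two operators are $\langle c_\gamma c^\dagger(a)\rangle=f_\gamma$ on $\Gamma_+$ and $\langle c^\dagger_\gamma c(b)\rangle=f_\gamma$ on $\Gamma_-$. Equation~(\ref{Y}) reproduces exactly these.

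Give species $m$ its own value $\nu_m$, and expand $\Phi_n=\ln\tr\rho_A^n$ in $\epsilon$. Up to the norm of $\psi$, we have $\rho_A=\varrho_0+\epsilon\varrho_1+\epsilon^2\varrho_2+O(\epsilon^3)$. Here $\varrho_0=\otimes_mX_m$ is positive definite, with eigenvalues $r_i$, and
\begin{equation}
\varrho_1=\sum_{m<m'}(Y_mY_{m'}+Y_m^TY_{m'}^T)\prod_{m''\ne m,m'}X_{m''}.
\end{equation}
To second order, the trace of the $n$-th power is~\cite{Bhatia}
\begin{align}
&\tr\varrho_0^n+n\,\tr\big[\varrho_0^{n-1}(\epsilon\varrho_1+\epsilon^2\varrho_2)\big]\nonumber\\
&\qquad+\frac{n\epsilon^2}{2}\sum_{i,k}(\varrho_1)_{ik}^2\,\frac{r_i^{n-1}-r_k^{n-1}}{r_i-r_k}.
\end{align}

The number of particles in the modes $\Gamma_+$ is conserved by $X$ and $X'$, and raised by $Y$. This has three consequences. The term linear in $\epsilon$ vanishes. In $\varrho_2$, only the terms $|mm'\rangle\langle mm'|$ contribute. Finally, different terms of $\varrho_1$ have no matrix element in common. The divided difference equals $(r_ir_k)^{n/2-1}\kappa(\frac12\ln(r_i/r_k))$, where
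\begin{equation}
\kappa(\tau)=\frac{\sinh[(n-1)\tau]}{\sinh\tau}.
\end{equation}
Including the norm of $\psi$, we obtain
\begin{align}
\Phi_n={}&\sum_m\ln\tr X_m^n+n\epsilon^2\sum_{m<m'}\Big[\ell_m\ell_{m'}-1\nonumber\\
&+\iint dw_m(\tau)\,dw_{m'}(\tau')\,\kappa(\tau+\tau')\Big]+O(\epsilon^3). \label{Phi}
\end{align}
Here $\ell=\tr(X^{n-1}X')/\tr X^n$. In terms of the eigenvalues $x_i$ of $X$, the measure $w$ places the weight $Y_{ik}^2(x_ix_k)^{n/2-1}/\tr X^n$ at $\frac12\ln(x_i/x_k)$. The expansion may be differentiated in $n$ and $\nu_m$, since $\Phi_n$ is jointly analytic for small $\epsilon$.

Both $\ell$ and $w$ are explicit. Define $\tau_\gamma$ by $\lambda_\gamma/(1-\lambda_\gamma)=e^{\pm2\tau_\gamma}$ for $\gamma\in\Gamma_\pm$, and let
\begin{equation}
\mu(\tau)=\frac{2\cosh^2\tau}{\cosh n\tau},\qquad
\varphi(\tau)=\frac{2\cosh\tau\,\sinh[(n-1)\tau]}{\cosh n\tau}.
\end{equation}
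In Eq.~(\ref{Y}), moving a particle from $\gamma'$ to $\gamma$ gives $x_i/x_k=e^{2(\tau_\gamma+\tau_{\gamma'})}$. After summing over the other modes, each of these two modes contributes $f^2[\lambda(1-\lambda)]^{n/2-1}/[\lambda^n+(1-\lambda)^n]=f^2\mu(\tau)$. Thus $w$ is a convolution:
\begin{equation}
w=w_+*w_-,\qquad w_\pm=\sum_{\gamma\in\Gamma_\pm}f_\gamma^2\,\mu(\tau_\gamma)\,\delta_{\tau_\gamma}. \label{w}
\end{equation}
For $\ell$, recall that a Gaussian state with correlation matrix $C$ has $\langle e^{\sum_\gamma\theta_\gamma\hat n_\gamma}\rangle=\det[1+(e^\theta-1)C]$. Applying this to $X'$ and $X$, with $e^{\theta_\gamma}=[\lambda_\gamma/(1-\lambda_\gamma)]^{n-1}$, and using the rank-one determinant formula in each block, we get
\begin{equation}
\ell=\prod_\pm\Big[1+\sum_{\gamma\in\Gamma_\pm}f_\gamma^2\,\varphi(\tau_\gamma)\Big]. \label{ell}
\end{equation}

We now choose the parameters. Take any finite list of points $\tau_\gamma$ and nonzero real numbers $c_\gamma$. Place $\gamma$ in $\Gamma_\pm$ according to the sign of $c_\gamma$, and fix $\lambda^0_\gamma$ so that $\tau_\gamma$ is the value at $\nu=0$. Set $d_\gamma=\lambda_\gamma^0(1-\lambda_\gamma^0)$ and $f_\gamma^2=\delta|c_\gamma|$, with $\delta>0$ small. Add to each of $\Gamma_\pm$ one mode with $\lambda^0=1/2$ and $d=0$, which carries the remaining norm of $a$ or $b$ and so has $f^2=1/2+O(\delta)$.

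Since $\mu(0)=2$ and $\varphi(0)=0$, we have $w_\pm=\delta_0+O(\delta)$, and both factors in Eq.~(\ref{ell}) are $1+O(\delta)$. Denote $\partial_\nu$ at $\nu=0$ by a dot. The listed modes have $\dot\tau_\gamma=\pm1/2$, and the two added modes do not depend on $\nu$. For any smooth function $k$, up to $O(\delta^2)$,
\begin{equation}
\int k\,d\dot w=\frac\delta2\mathcal L[k],\qquad\dot\ell=\frac\delta2\mathcal L[\varphi/\mu],
\end{equation}
where $\mathcal L[k]=\sum_\gamma c_\gamma(\mu k)'(\tau_\gamma)$. The mixed derivative $\Theta_n=\partial_{\nu_1}\partial_{\nu_2}\Phi_n|_{\nu=0}$ is therefore
\begin{align}
\Theta_n=\frac{n\epsilon^2\delta^2}{4}\Big\{&\mathcal L[\varphi/\mu]^2+(\mathcal L\otimes\mathcal L)[\kappa(\tau+\tau')]\nonumber\\
&+O(\delta)\Big\}+O(\epsilon^3). \label{Theta}
\end{align}

We claim that the braces can be made negative for non-integer $n$. Let $\bar\kappa=\kappa/(n-1)$, which is $\tau/\sinh\tau$ at $n=1$. On real polynomials, define the bilinear form
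\begin{equation}
(\Omega,\tilde\Omega)=\Omega(\partial_\tau)\tilde\Omega(\partial_\tau)\,\bar\kappa(\tau)\big|_{\tau=0}.
\end{equation}
For integer $n\ge2$, $\bar\kappa$ is the average of $e^{x\tau}$ over the $n-1$ points $x=2-n,4-n,\dots,n-2$. The monic orthogonal polynomials are then the discrete Chebyshev polynomials~\cite{Gautschi}. They satisfy $\Omega_{r+1}=x\Omega_r-b_r\Omega_{r-1}$ and
\begin{equation}
(\Omega_r,\Omega_{r'})=\delta_{rr'}\,b_1\cdots b_r,\quad b_r=\frac{r^2[(n-1)^2-r^2]}{4r^2-1}. \label{Gram}
\end{equation}
For fixed $r$ and $r'$, this is an identity between polynomials in $n$. It holds for all large integers, and hence for every real $n$.

For the orders under consideration no $b_r$ vanishes, and $b_r<0$ for $r>|n-1|$. The squared norms in Eq.~(\ref{Gram}) thus alternate in sign from some point on. For non-integer $n$, the form $(n-1)(\cdot,\cdot)$ is consequently negative definite on some three-dimensional space. In that space choose $\Omega\ne0$ satisfying the two linear conditions
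\begin{equation}
\Omega(\partial)(1/\mu)\big|_0=0,\qquad\Omega(\partial)(\varphi/\mu)\big|_0=0. \label{constraints}
\end{equation}
By Leibniz's rule and the first condition, $\Omega(\partial)k|_0$ is a linear combination of the value and derivatives of $(\mu k)'$ at zero. It is therefore a limit of finite-difference formulas of the form $\mathcal L[k]$. Along that limit, the first two terms in the braces of Eq.~(\ref{Theta}) tend to $0$ and $(n-1)(\Omega,\Omega)<0$. Fixing first $\mathcal L$, then $\delta$, and then $\epsilon$, we obtain $\Theta_n<0$.

For the von Neumann entropy we use $S_1=-\partial_n\Phi_n|_{n=1}$. Since $\dot\ell=O(n-1)$, Eq.~(\ref{Phi}) gives
\[
\partial_n\Theta_n|_{n=1}=\frac{\epsilon^2\delta^2}{4}\big\{(\mathcal L\otimes\mathcal L)[\bar\kappa(\tau+\tau')]+O(\delta)\big\}+O(\epsilon^3).
\]
The same argument, with $(\Omega,\Omega)<0$, makes this negative.

It remains to produce the spectator states from Eq.~(\ref{R}). In each ensemble, $e^{\beta E_0}R$ tends as $\beta\to\infty$ to a multiple of $|\psi\rangle\langle\psi|$ times a product of spectator states, one for each species. In particular, $\ln\mathcal Z$ is affine in $j$ up to $o(1)$. We choose the two types as follows.

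(a) \emph{Canonical ensemble.} Take $N_{\mathcal C}=G$ and $N_{\mathcal B}=G+1$. The spectator band is empty for $\mathcal C$. For $\mathcal B$ it holds one particle, distributed uniformly over the $L$ orbitals. Hence $\Lambda_{\mathcal C}=\Lambda_0$ and $\Lambda_{\mathcal B}=\Lambda_0+\dot\Lambda/L$.

(b) \emph{Grand-canonical ensemble.} Take $z_{\mathcal C}=L^{-2}$ and $z_{\mathcal B}=1/(L-1)$, so that $\nu_{\mathcal C}=O(L^{-2})$ and $\nu_{\mathcal B}=1/L$.

(c) \emph{Projected ensemble.} Both trial states fill the lower band. Type $\mathcal B$ also fills the $G$ orbitals $L^{-1/2}s_\gamma+(1-1/L)^{1/2}s'_\gamma$, where the $s'_\gamma$ are $G$ further spectator orbitals, together with one more. Type $\mathcal C$ instead fills $G$ spectator orbitals not used so far. Then $N_{\mathcal B}=N_{\mathcal C}+1$, $\nu_{\mathcal C}=0$ and $\nu_{\mathcal B}=1/L$.

In every case both maps are $\Lambda_0+O(1/L)$, and $\Lambda_{\mathcal B}-\Lambda_{\mathcal C}=\dot\Lambda/L+O(L^{-2})$. Moreover, $\Phi_n$ is a smooth symmetric function of the $2N$ maps, and this function does not depend on $L$. Its second difference in $j$ is a mixed difference in two of them, so at $\beta=\infty$
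\begin{equation}
\Phi_n(j+1)-2\Phi_n(j)+\Phi_n(j-1)=\frac{\Theta_n}{L^2}+O(L^{-3}). \label{second}
\end{equation}
The same holds after differentiating in $n$. Since $\beta\mathcal E_n=-\Phi_n/n-\ln\mathcal Z$, taking $L$ large and then $\beta$ large gives
\begin{equation}
\mathcal E_n(j+1)-2\mathcal E_n(j)+\mathcal E_n(j-1)>0,\quad0<j<2N, \label{reverse}
\end{equation}
for the chosen non-integer $n$. Thus $\Delta[\mathcal E_n]<0$ for every choice of $j_1<j<j_2$. With the parameters chosen for $n=1$, Eq.~(\ref{reverse}) holds with $S_1$ in place of $\mathcal E_n$.

\emph{Realization on the cubic lattice.--}
Equation~(\ref{reverse}) consists of finitely many strict inequalities, so it survives any sufficiently good approximation of the state. We approximate in two stages, using the following fact each time. Let $H^0_W$ act on a fixed finite-dimensional space. Suppose it has a spectral projector $\mathcal P_W\to\mathcal P$ with $H^0_W\mathcal P_W\to H^0$ as $W\to\infty$, while the rest of its spectrum tends to $+\infty$. Then, for fixed $\mathcal V$ and $\beta>0$,
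\begin{equation}
e^{-\beta(H_W^0+\mathcal V)}\to\mathcal P\,e^{-\beta(H^0+\mathcal P\mathcal V\mathcal P)} . \label{limit}
\end{equation}
Indeed, $e^{-tH^0_W}\to\mathcal Pe^{-tH^0}$ boundedly for $0<t\le\beta$, and the Dyson series converges by dominated convergence.

The first stage produces a uniform on-site interaction and a subsystem made of sites. Up to a constant, the auxiliary Hamiltonian is a real one-body term $h_0$ plus $-8\epsilon\sum_\pm\sum_{m<m'}\hat n_m(x_\pm)\hat n_{m'}(x_\pm)$. Extend the $A_\gamma$ to an orthonormal basis $e_i$. Introduce $M$ sites $(i,r)$ for each $i$, and two further sites $o_\pm$. For $0<\eta<1$ define the isometry
\begin{equation}
Je=\sum_{i,r}\frac{\langle e_i,D_\eta e\rangle}{\sqrt M}|i,r\rangle+\eta\sum_\pm\langle x_\pm,e\rangle|o_\pm\rangle ,
\end{equation}
where $D_\eta=(1-\eta^2\sum_\pm|x_\pm\rangle\langle x_\pm|)^{1/2}$. Consider the Hubbard model on these sites with
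\[
U'=8\epsilon/\eta^4,\qquad h'=Jh_0J^T+W(1-JJ^T).
\]
Its subsystem consists of the sites $(i,r)$ for which $e_i$ is one of the $A_\gamma$. Trial orbitals are mapped by $J$.

As $W\to\infty$, Eq.~(\ref{limit}) confines the particles to the range of $J$. The sites $o_\pm$ then give exactly the required interaction, and all other sites together give an operator of norm $O(U'/M)$. Within the subsystem only the uniform combinations $M^{-1/2}\sum_r|i,r\rangle$ can be occupied, and their correlation functions are those of the orbitals $D_\eta A_\gamma$. Letting $W\to\infty$, then $M\to\infty$, and then $\eta\to0$ recovers the auxiliary model. Hence Eq.~(\ref{reverse}) holds for some Hubbard model with $D$ sites, real hopping matrix $h'$, coupling $U'$ and inverse temperature $\beta'$.

The second stage produces nearest-neighbor hopping. It uses weakly coupled wells, an idea familiar from inverse spectral constructions~\cite{CdV}. Take the box $\{1,\dots,2D\}^2\times\{0,1,2\}$ with hopping amplitude $-1$. For $i=1,\dots,D$, let the island $I_i$ consist of the row $(\,\cdot\,,2i,0)$, the column $(2i,\,\cdot\,,2)$ and the site $(2i,2i,1)$. The islands are connected and mutually non-adjacent, and each has $s=4D+1$ sites. For $i<k$ with $h'_{ik}\ne0$, call $(2k,2i,1)$ a bridge. It touches one site of $I_i$, one site of $I_k$, and no other island or bridge. With a new large parameter $W$, choose the potential
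\begin{equation}
V_{\rm ext}(x)=\begin{cases}
\deg(x)+\big(h'_{ii}-\sum_{k\ne i}h'_{ik}\big)/W,&x\in I_i,\\
-W/(s\,h'_{ik}),&x\text{ the bridge }ik,\\
W^2,&\text{otherwise},
\end{cases}
\end{equation}
where $\deg(x)$ counts the neighbors of $x$ in its island.

At leading order each island carries its graph Laplacian, whose only zero mode is the uniform orbital $\phi_i$. Eliminate the sites outside the islands by a Schur complement. The bridge $ik$ then adds $h'_{ik}/W$ to the entries $ii$, $kk$, $ik$ and $ki$ in the basis $\phi_i$, and all other corrections are $O(W^{-2})$. The single-particle Hamiltonian $h$ therefore has $D$ low-lying levels, whose span tends to that of the $\phi_i$ and on which $Wh\to h'$. Its other levels stay bounded away from zero. The negative ones concentrate on the bridges with $h'_{ik}>0$.

Set $U=sU'/W$ and $\beta=W\beta'$, and subtract the energy of the filled negative levels. Equation~(\ref{limit}) applies again. The filled bridges contribute a constant, and island $i$ becomes a single orbital with coupling $sU'\sum_x\phi_i(x)^4=U'$. We take $A$ to be the union of the islands that represent the previous subsystem, and add the filled bridges to the trial states. This shifts $N_{\mathcal B}$ and $N_{\mathcal C}$ equally, and changes $\beta\mathcal E_n$ in the limit only by a term affine in $j$.

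We have reached the second main result. \emph{For every $N\ge1$, every non-integer $n>0$ and each of the three ensembles, there is a nearest-neighbor attractive Hubbard model on a finite cubic box, with an external potential, a temperature and a set of sites $A$, for which Eq.~(\ref{reverse}) holds.} When the particle numbers are fixed, they are $K+1$ and $K$ for some $K$. The same statement holds for the von Neumann entropy.

\emph{Discussion.--}
The function $\mathcal E_n$ in Eq.~(\ref{En}) is analytic in $n$, so the continuation contemplated in Ref.~\cite{DP} always exists. What is lost is positivity. The kernel $\kappa$ is a sum over replicas with positive weights only when $n$ is an integer, and otherwise Eq.~(\ref{Gram}) exposes its negative directions. This is reminiscent of the failure of fractional entrywise powers to preserve positive matrices~\cite{FH}.

The auxiliary model shows the effect most clearly. There $\Delta[\ln\mathcal Z]\to0$ as $\beta\to\infty$, so Eq.~(\ref{DP}) gives $\Delta[S_n]\ge0$ at $T=0$ for \emph{all} integers $n\ge2$. With the parameters chosen for $n=1$, Eq.~(\ref{second}) gives $\Delta[S_1]<0$ in the same states, which are pure ground states in case (c). Convexity of all the integer R\'enyi entropies therefore does not imply convexity of the von Neumann entropy.

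In the other direction, the margin in Eq.~(\ref{strict}) protects all real orders $n\ge1$ at low temperature. Let $k=\lfloor n\rfloor$. We have $\mathcal E_n=-T\ln\|R_A\|_n$, and $R_A$ acts in dimension $2^{2N|A|}$. Comparison of Schatten norms, with $1/k-1/n<1/2$, gives
\begin{equation}
0\le\mathcal E_n-\mathcal E_k\le TN|A|\ln2 .
\end{equation}
For fixed particle numbers $N_{\mathcal B}\ne N_{\mathcal C}$, Eq.~(\ref{strict}) then yields $\Delta[\mathcal E_n]\ge g/2-TN|A|\ln2$. In the Hubbard model, convexity thus holds for every real $n\ge1$ as soon as $T\le U/(2NV|A|\ln2)$.

Our counterexamples use a potential that is tailored to $n$, and the lattice construction uses three dimensions. We have not determined whether non-integer orders can fail for translation-invariant systems, or on one- and two-dimensional lattices.

\emph{Summary and Conclusions.--}
The entanglement energy is convex for all attractive SU($2N$) systems if and only if the R\'enyi order $n>0$ is an integer. At those orders the inequality holds with the optimal margin~(\ref{strict}), and it extends to the symmetry-resolved entanglement of a single state. As a result, the entanglement Hamiltonian of an SU($2N$)-invariant ground state inherits Lee's convexity pattern, with a singlet at the bottom of its spectrum. These statements hold in any dimension, for any subsystem and in any external potential, and they provide exact checks on Monte Carlo calculations of resolved entropies. At every other order, and for the von Neumann entropy, convexity fails within the attractive Hubbard model.

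\end{document}
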